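\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}

\newcommand{\df}{\partial}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\NN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Augmentations and Rulings over Finite Rings]{Augmentations and
Rulings of Legendrian Knots over Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
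  We extend the many-to-one correspondence between augmentations and
  rulings of a Legendrian knot to augmentations with values in any
  finite ring. In even gradings, the count over $\zz/p^2$ computes the
  number of homotopy classes of augmentations over $\zz/p$. For a
  finite commutative ring, the classical ruling invariant determines
  the count exactly when the ring is a product of fields.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two basic invariants of a Legendrian knot in the standard contact
$\rr^3$ are the contact homology DGA \cite{Ch,El} and the ruling
invariant of Chekanov and Pushkar \cite{CP}. By work of Fuchs
\cite{Fu}, Fuchs and Ishkhanov \cite{FI}, and Sabloff \cite{S1}, the
DGA has an augmentation exactly when the front has a ruling. Ng and
Sabloff \cite{NS} made this quantitative: for a plat diagram, with
grading modulo $0$ or an odd number, they found how many
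$\zz/2$-valued augmentations correspond to each ruling.

Henry and Rutherford \cite{HR1} extended that formula to all finite
fields and all gradings; see also \cite{NRSS,Su}. Leverson and
Rutherford \cite{LR} defined normalized counts for a general class of
finite coefficient algebras, and identified the counts for matrix rings
with colored ruling polynomials; the ungraded case is due to Murray and
Rutherford \cite{MR}. The rings in all of these formulas are
semisimple, so the formulas say nothing about $\zz/4$. Henry and
Rutherford also raised the question of how augmentation numbers are
related to the number of homotopy classes of augmentations
\cite[Remark 3.3(iii)]{HR1}.

Here we treat all finite rings. We attach a notion of ruling to each
finite ring and count the augmentations that correspond to each such
ruling (Theorem~\ref{thm:corr}). For a class of rings that includes
$\zz/p^2$, we give a second correspondence, with homotopy classes of
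augmentations over a quotient ring, whose nonempty fibers all have the
same size (Theorem~\ref{thm:hom}). In even gradings, it follows that the
number of homotopy classes is itself an augmentation number, up to a
constant factor (Corollary~\ref{cor:hom}). Finally, we ask for which
rings the classical or the colored ruling invariants suffice. In even
gradings the answers are the products of fields and the semisimple
rings, respectively, and for commutative rings the first answer holds
in every grading (Theorem~\ref{thm:sharp} and
Corollary~\ref{cor:sharp}).

\section{Main Results}
\label{sec:results}

We first fix conventions. Rings are associative, unital and nonzero,
but need not be commutative. The letter $A$ denotes a finite ring and
$\ff$ a finite field.

Let $D$ be a plat-position front of a Legendrian knot $K$, with $n$
right cusps and with crossings $q_1,\dots,q_N$ from left to right. On a
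generic vertical line we number the strands $1,\dots,2n$ from the top
and write $\mu_1,\dots,\mu_{2n}\in\zz/(2r(K))$ for their Maslov
potentials. The crossing $q_j$ involves strands $k_j$ and $k_j+1$, and
its degree $|q_j|$ is $\mu_{k_j}-\mu_{k_j+1}$, computed on its left. We
use the fully noncommutative DGA $(\alg,\df)$ over $\zz$. It is
generated by the crossings, by the right cusps in degree $1$, and by an
invertible element $t$ of degree $0$ attached to a base point, which we
place at a right cusp. Its stable tame isomorphism type is a Legendrian
invariant; see \cite[Section 2]{LR}.

Fix a divisor $\rho\geq0$ of $2r(K)$. As in \cite{LR}, we assume that
$r(K)=0$ when $\rho$ is even, and we count $0$ as even. A
\textbf{$\pmb{\rho}$-graded $\pmb{A}$-augmentation} is a ring map
$\varepsilon\colon\alg\to A$ with $\varepsilon\circ\df=0$ that kills
the generators whose degree is not divisible by $\rho$.

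Let $\iota(k)$ be $1$ if $\rho\,|\,k$ and $0$ otherwise, and define
$\eta\colon\zz\to\zz$ by
\[
  \eta(0)=1,\qquad \eta(k)+\eta(k-1)=2\iota(k).
\]
For odd $\rho$ this function has period $\rho$. Let $\chi^*_\rho$ be
the sum of $\eta(|q|)$ over all crossings and right cusps $q$. When
$\rho$ is zero or odd, this is the shifted Euler characteristic of
\cite{NS}.

\begin{defn}
  The \textbf{normalized augmentation number} $\Aug_\rho(K;A)$ is
  $|A|^{-\chi^*_\rho/2}$ times the number of $\rho$-graded
  $A$-augmentations.
\end{defn}

A stabilization with generators in degrees $k$ and $k-1$ multiplies the
number of augmentations by $|A|^{\iota(k)}$ and adds $2\iota(k)$ to
$\chi^*_\rho$. Hence $\Aug_\rho(K;A)$ is a Legendrian invariant. It is
multiplicative under products of rings.

For the definitions of rulings, switches, departures and returns, see
\cite{NS}. A ruling $R$ with $s$ switches has $\theta(R)=n-s$. The
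multiset $\Theta_\rho(K)$ of these numbers, over all $\rho$-graded
rulings, is the complete ruling invariant. On each vertical line, a
ruling gives a pairing of the strands. Over a field, pairings classify
acyclic filtered complexes \cite{Ba}, a point of view used in
\cite{CP,STZ,Su}. Over other rings they do not (compare \cite{OPV}), so
we use the isomorphism classes themselves.

Let $V$ be the free right $A$-module on the strands next to the left
cusps, graded by $\mu$ modulo $\rho$. Give it the differential
$de_{2i}=(-1)^{\mu_{2i-1}}e_{2i-1}$, $de_{2i-1}=0$, and let $G$ be the
group of graded automorphisms of $(V,d)$. A \textbf{flag} $\Phi$ is the
chain of submodules $\Phi^i$ spanned by the first $i$ elements of an
ordered homogeneous basis. The given basis spans a flag $\Phi_0$. Call
$\Phi$ \textbf{stable} if $d\Phi^i\subset\Phi^{i-1}$ for all $i$, and
\textbf{cuspidal} if it has a basis with $de_{2i}=e_{2i-1}$ for all
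$i$. Two flags $\Phi$ and $\Psi$ are \textbf{$\pmb{k}$-adjacent} if
$\Phi^i=\Psi^i$ for $i\neq k$ and
\[
  \Phi^{k+1}/\Phi^{k-1}=\Phi^k/\Phi^{k-1}\oplus\Psi^k/\Phi^{k-1}.
\]
Put $z_A=|A|^{-1/2}|A^\times|$.

\begin{defn}
  A \textbf{$\pmb{\rho}$-graded $\pmb{A}$-ruling} of $D$ is a sequence
  $R=(O_0,\dots,O_N)$ of $G$-orbits of stable flags such that
  $\Phi_0\in O_0$, the flags in $O_N$ are cuspidal, and the number
  $\lambda_j$ of flags in $O_j$ that are $k_j$-adjacent to a given flag
  in $O_{j-1}$ is positive for each $j$. Define $\lambda'_j$ in the
  same way with $O_{j-1}$ and $O_j$ exchanged. The \textbf{weight} of
  $R$ is
  \[
    w(R)=z_A^{1-n}\prod_{j\,:\,\iota(|q_j|)=1}
    \left(\frac{\lambda_j\lambda'_j}{|A|}\right)^{1/2}.
  \]
\end{defn}

Our first result is the correspondence over an arbitrary finite ring.

\begin{thm} \label{thm:corr}
  For every finite ring $A$ there is a map from the $\rho$-graded
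  $A$-augmentations onto the $\rho$-graded $A$-rulings of $D$ whose
  fiber over $R$ has
  \[
    |A|^{(\chi^*_\rho+1)/2}\,w(R)
  \]
  elements. The ordinary $\rho$-graded rulings inject into the
  $A$-rulings, and each satisfies $w(R)\geq z_A^{1-\theta(R)}$. If $A$
  is a field, there are no other $A$-rulings and equality holds.
\end{thm}

\noindent For $A=\zz/2$ the fiber has $2^{(\theta(R)+\chi^*_\rho)/2}$
elements, which is the main theorem of \cite{NS}. Summing over $R$
gives the following, where the case of a field is due to Henry and
Rutherford \cite{HR1}.

\begin{cor} \label{cor:sum}
  We have
  \[
    \Aug_\rho(K;A)=|A|^{1/2}\sum_{A\text{-rulings }R}w(R)
    \;\geq\;|A^\times|\sum_{\theta\in\Theta_\rho(K)}z_A^{-\theta},
  \]
  with equality if $A$ is a field.
\end{cor}

For some rings the count has a second meaning. Let $B$ be a finite
ring. Two $B$-augmentations $\varepsilon$ and $\varepsilon'$ are
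\textbf{homotopic} if $\varepsilon-\varepsilon'=h\circ\df$ for an
additive map $h\colon\alg\to B$ that is supported in degree $-1$ modulo
$\rho$ and satisfies $h(xy)=h(x)\varepsilon'(y)+\varepsilon(x)h(y)$. We
use this notion when $\rho$ is even, and when $\rho\geq3$ is odd and
$2B=0$. Let $B^\vee=\Hom_\zz(B,\qq/\zz)$, with the bimodule structure
$(b\varphi b')(x)=\varphi(b'xb)$.

\begin{thm} \label{thm:hom}
  Let $I\subset A$ be an ideal with $I^2=0$, put $B=A/I$, and suppose
  that $I\cong B^\vee$ as a $B$-bimodule. Assume that $\rho$ is even,
  or that $\rho\geq3$ is odd and $B$ is a field of characteristic $2$.
  Then the number of $\rho$-graded $A$-augmentations whose reduction
  lies in a given homotopy class of $B$-augmentations is either $0$ or
  \[
    |B|^{\chi^*_\rho+1}.
  \]
  It is never $0$ if $B$ is a field or if the ring map $A\to B$ splits.
\end{thm}

The hypothesis on $I$ holds for $\zz/m^2\to\zz/m$, and for the split
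square-zero extension $B\ltimes B^\vee$ of any finite ring $B$.

\begin{cor} \label{cor:hom}
  For even $\rho$ and any finite ring $B$, the number of homotopy
  classes of $\rho$-graded $B$-augmentations is
  $|B|^{-1}\Aug_\rho(K;B\ltimes B^\vee)$. For $B=\zz/p$ with $p$ prime,
  it also equals $p^{-1}\Aug_\rho(K;\zz/p^2)$.
\end{cor}

For $\rho=0$, homotopy classes over $\zz/2$ are in bijection with
equivalence classes of Morse complex sequences \cite{HR2}, so
$\frac12\Aug_0(K;\zz/4)$ counts the latter. The trefoil of \cite{NS} has
$\chi^*_0=1$ and five homotopy classes over $\zz/2$. It therefore has
$20$ augmentations over $\zz/4$, of which the three ordinary rulings
account for only $12$. The $m(8_{21})$ diagram discussed in \cite{NRSS}
has $\chi^*_0=3$ and $16$ augmentations over $\zz/2$, in $10$ classes,
so it has $160$ augmentations over $\zz/4$. There are analogous
relations between point counts and numbers of isomorphism classes for
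quivers; see \cite{Ve}.

One would most like to compute $\Aug_\rho(K;A)$ from $\Theta_\rho(K)$
for every $A$. Failing that, one could try the colored ruling
polynomials. For $\rho\neq1$, \cite[Theorem B]{LR} states that
$\Aug_\rho(K;M_m(\ff))$ is $|GL_m(\ff)|$ times the value at $|\ff|$ of
the $m$-colored $\rho$-graded ruling polynomial, where $\ff$ has
characteristic $2$ if $\rho$ is odd. Our last theorem shows that
neither invariant is enough in general.

\begin{thm} \label{thm:sharp}
  There are Legendrian knots $L$, $L'$, $K$, $K'$ of rotation number
  $0$ such that, for every $\rho\neq1$ and every finite ring $A$:
  \begin{enumerate}
  \item $\Aug_\rho(L;A)\geq\Aug_\rho(L';A)$, with equality if and only
    if $A$ is a product of fields;
  \item $\Aug_\rho(K;A)\geq\Aug_\rho(K';A)$, with equality if and only
    if $A$ is semisimple.
  \end{enumerate}
  In addition, there are three knots with the same $\Theta_1$ on which
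  $\Aug_1(\,\cdot\,;A)$ is nonconstant whenever $A$ is not semisimple.
\end{thm}

By Corollary~\ref{cor:sum}, the augmentation numbers over finite fields
carry the same information as $\Theta_\rho$. This gives a
classification.

\begin{cor} \label{cor:sharp}
  If $A$ is commutative or $\rho\neq1$, then $\Theta_\rho$ determines
  $\Aug_\rho(\,\cdot\,;A)$ if and only if $A$ is a product of fields.
  If $\rho$ is even, then the colored ruling polynomials determine
  $\Aug_\rho(\,\cdot\,;A)$ if and only if $A$ is semisimple.
\end{cor}

By Corollary~\ref{cor:hom}, for even $\rho$ the knot $K$ has strictly
more homotopy classes of augmentations than $K'$ over every finite
ring, although their colored ruling polynomials agree. We do not settle
Corollary~\ref{cor:sharp} for $\rho=1$ and noncommutative semisimple
$A$. Nor do we describe which classes lift in Theorem~\ref{thm:hom}
outside the two cases stated there.

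\section{Proofs}
\label{sec:proofs}

All three theorems come from viewing an augmentation as a chain of
flags. We set this up and prove Theorem~\ref{thm:corr} by counting
chains in both directions. We then linearize to prove
Theorem~\ref{thm:hom}, and finally construct the knots in
Theorem~\ref{thm:sharp}.

We use the following form of the differential of a plat, which comes
from \cite{Ng,Si}; the matrices $P_j$ appear in \cite{Ka}, and the
signs are those of \cite{NRSSZ}. Let $P_j(x)$ be the $2n\times2n$
identity matrix with the block in rows and columns $k_j,k_j+1$ replaced
by $\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$. Let
$E_j$ be the matrix unit in position $(k_j,k_j+1)$. Define strictly
upper triangular matrices over $\alg$ by $W_0=d$ and
\begin{equation} \label{eq:rec}
  c_j=(W_{j-1})_{k_j,k_j+1},\qquad
  W_j=P_j(q_j)^{-1}(W_{j-1}-c_jE_j)P_j(q_j).
\end{equation}
Up to the sign $(-1)^{\mu_i}$, the $(i,l)$ entry of $W_j$ counts the
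half-disks that start at a left cusp and lie between strands $i$ and
$l$ just after $q_j$. Indeed, \eqref{eq:rec} lists the ways to continue
such a disk past a crossing. Thus $\df q_j=\pm c_j$, and the
differential of the $i$th right cusp is $1\pm(W_N)_{2i-1,2i}$, with
$t^{\pm1}$ in place of $1$ at the base point.

Let $X(A)$ be the set of tuples $(x_j)\in A^N$, with $x_j=0$ unless
$\rho$ divides $|q_j|$, at which all $c_j$ vanish and all the
\textbf{cusp entries} $(W_N)_{2i-1,2i}$ are units. This makes sense for
links as well. Given such a tuple, the columns of
$g_j=P_1(x_1)\cdots P_j(x_j)$ span a flag $\Phi_j$, and $W_j$ evaluates
to $g_j^{-1}dg_j$.

If $\Phi$ has basis $(e_i)$, then its $k$-adjacent flags are the flags
$\Phi(x)$ obtained by replacing $(e_k,e_{k+1})$ by
$(e_kx+e_{k+1},e_k)$, where $x=0$ unless $e_k$ and $e_{k+1}$ have the
same degree. If $\Phi$ is stable, then $\Phi(x)$ is stable exactly when
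the $(k,k+1)$ entry of $d$ in the basis $(e_i)$ vanishes. A stable flag
is cuspidal exactly when the $(2i-1,2i)$ entries are units, since we
may then replace $e_{2i-1}$ by $de_{2i}$. Therefore $X(A)$ is the set
of \textbf{chains} $\Phi_0,\dots,\Phi_N$ of stable flags, with $\Phi_j$
being $k_j$-adjacent to $\Phi_{j-1}$, that end in a cuspidal flag. The
map in Theorem~\ref{thm:corr} sends a chain to its sequence of orbits.

For a knot, an augmentation is a point of the subset
$X^1(A)\subset X(A)$ where the $n-1$ cusp entries away from the base
point take prescribed values $\pm1$. If $\rho=1$, it also includes $n$
arbitrary values on the right cusps. Let $T(A)\subset G$ be the group
of matrices $\operatorname{diag}(\tau_1,\tau_1,\dots,\tau_n,\tau_n)$
with $\tau_1=1$. It acts on chains and preserves their $A$-rulings. It
sends a cusp entry $y$ to $\tau_iy\tau_l^{-1}$, where the two strands
of that cusp come from the left cusps $i$ and $l$. The right cusps away
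from the base point join the left cusps in a path. Hence
\begin{equation} \label{eq:torus}
  T(A)\times X^1(A)\longrightarrow X(A)\quad\text{is a bijection.}
\end{equation}

Let $a_0$ be the number of crossings of degree divisible by $\rho$. At
either end of the plat, let $\nu$ be the number of pairs $(l,i)$ with
$l<2i$ and $\mu_l\equiv\mu_{2i}\pmod\rho$. Denote its two values by
$\nu_0$ and $\nu_N$. The next lemma takes the place of the interlacing
argument in \cite{NS}.

\begin{lem} \label{lem:chi}
  The number $a_0+\nu_0-\nu_N$ equals $\chi^*_\rho+n$ if $\rho\neq1$,
  and $\chi^*_1-n$ if $\rho=1$.
\end{lem}

\begin{proof}
  By induction from the recursion for $\eta$, the function
  $\bar\eta=\eta-\iota$ is odd. On a vertical line put
  $Q=\sum_{i<l}\bar\eta(\mu_i-\mu_l)$. Then $Q$ drops by
  $2\bar\eta(|q_j|)$ at $q_j$.

  At either end, take two cusps, and let the potentials of the higher
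  one exceed those of the lower one by $m$. This pair contributes
  \[
    \bar\eta(m+1)+2\bar\eta(m)+\bar\eta(m-1)=\iota(m+1)-\iota(m-1)
  \]
  to $Q$, and $2\iota(m)+2\iota(m+1)$ to $2\nu$. The difference is an
  even function of $m$, so $2\nu-Q$ depends only on the multiset of
  potentials of the cusps. That multiset is determined by the multiset
  of potentials of the strands, because $1+x$ is not a zero divisor in
  $\zz[x^{\pm1}]$, nor in $\zz[x]/(x^\rho-1)$ for odd $\rho$. It is
  therefore the same at both ends, and
  $\sum_j\bar\eta(|q_j|)=\nu_0-\nu_N$. Finally, each right cusp
  contributes $\eta(1)=2\iota(1)-1$ to $\chi^*_\rho$.
\end{proof}

Given a pairing $\pi$ of $\{1,\dots,2n\}$, call a flag
\textbf{$\pmb{\pi}$-normal} if it has a basis with $de_l=e_i$ for each
pair $i<l$ of $\pi$. The $\pi$-normal flags with given degrees form one
$G$-orbit. The orders of the images of the maps
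$d\colon\Phi^l\to V/\Phi^i$ determine $\pi$. The following computation
is familiar over fields \cite{HR1,S1,Su}.

\begin{lem} \label{lem:normal}
  Let $\Phi$ be $\pi$-normal, and form the $k$-adjacent flags $\Phi(x)$
  using a basis as above. If $\pi$ pairs $k$ with $k+1$, none of them
  is stable. Otherwise, let $\pi'$ be $\pi$ with $k$ and $k+1$
  exchanged.
  \begin{enumerate}
  \item If the pairs containing $k$ and $k+1$ are interlaced, then
    every $\Phi(x)$ is $\pi'$-normal.
  \item If they are nested or disjoint, then $\Phi(0)$ is
    $\pi'$-normal, and $\Phi(x)$ is $\pi$-normal for every unit $x$.
  \end{enumerate}
  The new bases are given by formulas that commute with ring maps.
\end{lem}

\begin{proof}
  The first assertion is clear, as is the fact that $\Phi(0)$ is
  $\pi'$-normal. In case (1), the substitution
  $e_{k+1}\mapsto e_{k+1}+e_kx$ extends to an element of $G$ fixing
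  $\Phi$. If the partners of $k$ and $k+1$ lie on the same side of
  them, we make the same substitution on the partners. Otherwise $e_k$
  is a boundary and $e_{k+1}$ is not, and no other change is needed.
  This element carries $\Phi(0)$ to $\Phi(x)$. In case (2), apply (1)
  to $\Psi=\Phi(0)$, noting that $\Psi(0)=\Phi$ and
  $\Psi(x^{-1})=\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
  There are $\prod_j\lambda_j$ chains over $R$. Counting adjacent pairs
  of flags gives $|O_{j-1}|\lambda_j=|O_j|\lambda'_j$. An element of $G$
  fixing a cuspidal flag is freely determined by the images of the
  $e_{2i}$. These are homogeneous elements of $\Phi^{2i}$ with a unit
  coefficient on $e_{2i}$, so the stabilizer has order
  $|A^\times|^n|A|^\nu$. Hence
  $\prod_j\lambda_j/\lambda'_j=|O_N|/|O_0|=|A|^{\nu_0-\nu_N}$. Since
  $\lambda_j=\lambda'_j=1$ unless $\rho$ divides $|q_j|$, we get
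  \begin{equation} \label{eq:fiber}
    \prod_j\lambda_j=|A|^{(a_0+\nu_0-\nu_N)/2}\,z_A^{n-1}\,w(R).
  \end{equation}
  By \eqref{eq:torus}, we pass to augmentations by dividing by
  $|A^\times|^{n-1}$, and multiplying by $|A|^n$ if $\rho=1$.
  Lemma~\ref{lem:chi} now gives the stated size of the fiber.

  By Lemma~\ref{lem:normal}, the pairings of an ordinary $\rho$-graded
  ruling define an $A$-ruling. The pair $(\lambda_j,\lambda'_j)$ is at
  least $(|A^\times|,|A^\times|)$ at a switch, $(1,|A|)$ at a departure,
  and $(|A|,1)$ at a return. Thus $w(R)\geq z_A^{1-\theta(R)}$. Over a
  field the lemma covers every value of $x$, so these bounds are exact
  and every flag in a chain is normal.
\end{proof}

We turn to Theorem~\ref{thm:hom}, so assume that $\rho\neq1$. Fix a
$B$-augmentation $\varepsilon$, with values $x_j$ and matrices $g_j$.
For a $B$-bimodule $M$, evaluating the $c_j$ at the points $x_j+v_j$ of
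$B\ltimes M$ gives the linearized differential
$\delta^M\colon M^N\to M^N$. Write $\delta^M_m$ for its component from
the crossings of degree $m$ to those of degree $m+1$, modulo $\rho$.
For fields, the next lemma is essentially the count in
\cite[Section 2]{NRSS}.

\begin{lem} \label{lem:class}
  Homotopy is an equivalence relation, and the class of $\varepsilon$
  has $|\im\delta^B_{-1}|$ elements. If $\rho$ is even and $\varepsilon$
  lifts along a surjection $A\to B$, then so does its whole class.
\end{lem}

\begin{proof}
  Let $\alg^\circ$ be the subalgebra generated by the crossings. The
  cusp entries are cycles of degree $0$ in $\alg^\circ$. A homotopy on
  $\alg^\circ$ therefore preserves their values, and it extends to
  $\alg$ by $0$ on $t$ and on the right cusps. So we may work with
  $\alg^\circ$.

  Let $C(\Delta^m)$ be the simplicial cochain algebra of the $m$-simplex
  over $B$, with $i$-cochains in degree $-i$ modulo $\rho$. Up to the
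  sign of $h$, a homotopy is a DGA map $\alg^\circ\to C(\Delta^1)$. The
  kernel of the restriction from $\Delta^m$ to a horn consists of two
  copies of $B$, for the missing face and the top cell, and the
  coboundary maps the first isomorphically to the second. Since
  $\df q_j$ involves only earlier crossings, we may extend one generator
  at a time. Thus a DGA map to the cochains of a horn extends uniquely
  to $\Delta^m$ once the top cell components of the generators are
  prescribed.

  Taking $m=1$ shows that the homotopies starting at $\varepsilon$ are
  freely parametrized by the values of $h$ on the crossings of degree
  $-1$. Lifting these values proves the last assertion. Taking $m=2$
  shows that homotopy is symmetric and transitive.

  Now fix a homotopy from $\varepsilon$ to $\varepsilon'$ on the edge
  $12$, put $\varepsilon$ at the vertex $0$, and set the top cell
  components of the generators to zero. Each of the edges $01$ and $02$
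  then determines the other. So there are as many homotopies from
  $\varepsilon$ to $\varepsilon'$ as from $\varepsilon$ to itself. The
  latter form $\ker\delta^B_{-1}$, and the count follows.
\end{proof}

The main step is a chain-level form of Sabloff duality \cite{S2} that
holds over any finite ring.

\begin{lem} \label{lem:dual}
  We have
  $|\ker\delta^{B^\vee}_0|\cdot|\im\delta^B_{-1}|=|B|^{a_0+\nu_0-\nu_N}$.
\end{lem}

\begin{proof}
  Let $M$ be $B$ or $B^\vee$, and grade the matrices over $M$ by means
  of the grading of $V$. Let $\nn_j$ consist of the matrices
  $g_jyg_j^{-1}$ with $y$ strictly upper triangular over $M$. Let
  $\uu_j\subset\nn_j$ be the part where $y_{k_j,k_j+1}=0$. Put
  \[
    \alpha_j(v)=g_{j-1}(vE_j)g_{j-1}^{-1},\qquad
    \beta_j(v)=g_j(vE_j)g_j^{-1}.
  \]
  These have degrees $|q_j|$ and $-|q_j|$, and we have
  $\nn_{j-1}=\uu_j\oplus\alpha_j(M)$ and $\nn_j=\uu_j\oplus\beta_j(M)$.
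  Form $\NN(M)$ from $\bigoplus_{j=0}^N\nn_j$ by identifying the copies
  of $\uu_j$ in $\nn_{j-1}$ and $\nn_j$ for each $j$. Then
  \[
    \NN(M)=\nn_N\oplus\bigoplus_j\alpha_j(M)
          =\nn_0\oplus\bigoplus_j\beta_j(M).
  \]
  The operator $\ad(y)=dy-yd$ has degree $1$ and maps both $\nn_{j-1}$
  and $\nn_j$ into $\uu_j$, so it acts on $\NN(M)$.

  We first identify $\delta^M$. Evaluate \eqref{eq:rec} at $x_j+v_j$,
  and let $Y_j\in\uu_j$ be the $M$-component of $g_jW_jg_j^{-1}$, with
  $Y_0=0$. Since $P_j(x+v)=(1+vE_j)P_j(x)$, we find
  \[
    Y_j=Y_{j-1}+\ad\alpha_j(v_j)-\alpha_j((\delta^Mv)_j).
  \]
  Summing in $\NN(M)$ shows that $\delta^M$ is the operator $\ad$ on
  $\NN(M)/\nn_N$, written in the coordinates $\alpha_j$.

  For matrices $y$ over $B^\vee$ and $y'$ over $B$, put
  $\tr(yy')=\sum_{i,l}y_{il}(y'_{li})\in\qq/\zz$. This has the usual
  cyclic property with respect to matrices over $B$, and it vanishes
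  when $y$ and $y'$ lie in the respective groups $\nn_j$ for the same
  $j$. It follows that
  \[
    \langle y,y'\rangle=\sum_{i<j}\tr(y_iy'_j)
  \]
  descends to a pairing between $\NN(B^\vee)/\nn_N$ and $\NN(B)/\nn_0$.
  It pairs opposite degrees, and $\ad$ is adjoint to $-\ad$. The value
  $\langle\alpha_i(\varphi),\beta_j(b)\rangle$ is $0$ for $i>j$ and
  $\varphi(b)$ for $i=j$, so the pairing is perfect.

  Let $Z\subset\NN(B)$ be the image under $\ad$ of the part of degree
  $-1$. Adjoint maps of finite abelian groups have images of the same
  order, so
  \[
    |\im\delta^{B^\vee}_0|=\frac{|Z|}{|Z\cap\nn_0|},\qquad
    |\im\delta^{B}_{-1}|=\frac{|Z|}{|Z\cap\nn_N|}.
  \]
  It remains to show that $|Z\cap\nn_j|=|B|^{\nu_j}$ for $j=0$ and
  $j=N$. Choose a basis for $\Phi_j$ with $de_{2i}=e_{2i-1}$. Since
  $d^2=0$, each $y\in Z\cap\nn_j$ satisfies $dy+yd=0$. An element of
  $\nn_j$ of degree $0$ with this property is freely determined by the
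  homogeneous vectors $y(e_{2i})\in\Phi_j^{2i-1}$, so there are
  $|B|^{\nu_j}$ such elements. Because $\rho\neq1$, the vector
  $y(e_{2i})$ in fact lies in $\Phi_j^{2i-2}$. Setting
  $y'(e_{2i-1})=-y(e_{2i})$ and $y'(e_{2i})=0$ therefore defines
  $y'\in\nn_j$ of degree $-1$ with $\ad(y')=y$. So all of these elements
  lie in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
  Since $I^2=0$, any lift of a unit is a unit. The lifts of
  $\varepsilon$ to $X(A)$, if there are any, form a torsor under
  $\ker\delta^I_0$. The kernel of $T(A)\to T(B)$ has order $|B|^{n-1}$.
  By \eqref{eq:torus} for $A$ and for $B$, it acts freely on these
  lifts, and each orbit contains exactly one augmentation.

  Lifts clearly exist if $A\to B$ splits. If $B$ is a field, we lift a
  chain one flag at a time by Lemma~\ref{lem:normal}, lifting $x=0$ to
  $0$ and any other $x$ to a unit. (Leverson \cite{Le} lifts
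  augmentations from $\zz/2$ to $\zz$ in a similar way.) In all cases of
  the theorem, Lemma~\ref{lem:class} and this observation show that
  either no member of a class lifts or every member does. In the second
  case, Lemmas \ref{lem:class}, \ref{lem:dual} and \ref{lem:chi} show
  that the number of augmentations over the class is
  \[
    |B|^{1-n}\,|B|^{a_0+\nu_0-\nu_N}=|B|^{\chi^*_\rho+1}. \qedhere
  \]
\end{proof}

We now construct the knots in Theorem~\ref{thm:sharp}, still assuming
that $\rho\neq1$. Consider plats in which every cusp joins an
\textbf{upper} strand of potential $1$ to a \textbf{lower} strand of
potential $0$. Their components have rotation number $0$, and
$\nu_0=\nu_N$. Use $d$ to identify the two homogeneous parts of $V$
with $U=A^n$. Given the order of the strands, a flag in $V$ is a pair
$(F,H)$ of flags in $U$, for the upper and the lower strands
respectively. It is stable when $H^i\subset F^l$ whenever the $i$th
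lower strand lies below exactly $l$ upper strands. A crossing of an
upper with a lower strand does not change $(F,H)$.

Start at the left cusps, where $F$ and $H$ are both the standard flag,
and move all upper strands above all lower strands. Then follow a
\textbf{word} in the following letters:
\begin{itemize}
\item $\sigma_k$ crosses the upper strands $k$ and $k+1$, and replaces
  $F$ by any $k$-adjacent flag;
\item $\sigma'_k$ does the same for the lower strands and $H$;
\item the test $[H^i\subset F^l]$ moves the first $i$ lower strands
  past the last $n-l$ upper strands and back, and imposes the indicated
  inclusion.
\end{itemize}
We write $[F=H]$ for the product of the tests $[H^i\subset F^i]$. At
the end of the word, restore the alternating order of the strands and
add right cusps. This imposes $F=H$, after which the flag is cuspidal.

A \textbf{run} of a word is a sequence of choices that passes all its
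tests, and it is \textbf{closed} if it ends with $F=H$. Thus $X(A)$ is
the set of closed runs. If two words with the same $n$ give knots and
have equally many letters other than tests, then by \eqref{eq:torus}
and Lemma~\ref{lem:chi} their augmentation numbers are in the ratio of
their numbers of closed runs.

Let $n=2m$, and let $\Omega$ be the word of length $m^2$ in the
$\sigma_k$ that moves the last $m$ upper strands past the first $m$. It
adds an arbitrary combination of the first $m$ basis vectors to each of
the last $m$. Its runs therefore correspond to the complements $p'$ of
$p=F^m$. The new flag has $F^m=p'$, and its flags on $p'$ and $U/p'$
come from the old ones through $p'\cong U/p$ and $U/p'\cong p$. Put
\[
  S=\Omega^3\,[H^m\subset F^m].
\]

\begin{lem} \label{lem:swap}
  Suppose that $F^m=H^m=p_0$, and that $F$ induces the flags
  $(\alpha,\gamma)$ on $p_0$ and $U/p_0$. The runs of $S$ are divided
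  into sets of size $|A|^{m^2}$, one for each isomorphism
  $u\colon p_0\to U/p_0$. Those belonging to $u$ end with $F^m=p_0$ and
  with the induced flags $(u^{-1}\gamma,u\alpha)$.
\end{lem}

\begin{proof}
  A run is a sequence $p_0,p_1,p_2,p_3=p_0$ in which consecutive terms
  are complementary. There are $|A|^{m^2}$ choices for $p_1$. Then $p_2$
  is the graph of an isomorphism $u\colon p_0\to p_1\cong U/p_0$. The
  composite $p_0\cong U/p_1\cong p_2\cong U/p_0$ is $u$, and the
  composite $U/p_0\cong p_1\cong U/p_2\cong p_0$ is $-u^{-1}$.
\end{proof}

The case $m=1$ shows that $\sigma_k^3$ has $|A||A^\times|$ runs that
return $F$ to its initial position. We use this word to join
components.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
  Take $n=4$ and $m=2$. Put
  \[
    \omega=S\,\sigma_2\,\sigma'_2\,\sigma'_1\,\sigma'_1\,[H^1\subset F^2],
  \]
  and let $\bar\omega$ be the reversed word. Let $L$ be given by
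  $\omega\,\bar\omega\,\sigma_1^3\sigma_2^3\sigma_3^3$. Let $L'$ be given
  by the same word with the extra test $[H^1\subset F^1]$ just after the
  initial $S$. The lower strands are not permuted and the upper strands
  undergo a $4$-cycle, so both are knots. The closed runs for $L'$ form
  a subset of those for $L$.

  After $S$, the flag $H$ is still standard and $F^2=H^2=p_0$. Moreover
  $F^1=u^{-1}(H^3/p_0)$ and $F^3/p_0=u(H^1)$. Let $p$ and $p'$ be the
  values of $F^2$ and $H^2$ chosen by $\sigma_2$ and $\sigma'_2$. Suppose
  that $A$ is a field and that the extra test fails. Then just after $S$
  we have $F^1\neq H^1$, and hence $F^3\neq H^3$. Thus
  $p\cap p'\subset F^3\cap H^3=p_0$, and so
  $p\cap p'\subset F^1\cap H^1=0$. The last test of $\omega$ then fails
  too. This proves equality for fields, and so for their products.

  If $A$ is not a product of fields, then by the Wedderburn theorems it
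  contains $x\neq0$ with $x^2=0$. Define $u$ modulo $p_0$ by
  $u(e_1)=e_3+e_4x$ and $u(e_2)=e_4$. Then $F^1=(e_1-e_2x)A$, so the
  extra test fails. Choose
  \[
    p=\langle e_1-e_2x,\ e_2+e_3+e_4x\rangle,\qquad
    p'=\langle e_1,e_3\rangle,
  \]
  and move $H^1$ from $e_1A$ to $e_3A$ and then to $(e_1+e_3x)A$. Since
  \[
    e_1+e_3x=(e_1-e_2x)+(e_2+e_3+e_4x)x,
  \]
  this is a run of $\omega$. Retracing it along $\bar\omega$, we extend
  it to a closed run for $L$ that is not one for $L'$.
\end{proof}

For part (2), define class functions on $GL_3(A)$ by
\[
  f_k(g)=\#\{\text{flags $F$ in $A^3$}\mid
  \text{$gF$ is $k$-adjacent to $F$}\},\qquad k=1,2.
\]
Neither is identically zero. Write $(f,f')=\sum_gf(g)f'(g)$. The next
lemma reflects the fact that a $3\times3$ matrix over a local ring need
not be similar to its transpose; see \cite{PSS}.

\begin{lem} \label{lem:f}
  If $A$ is semisimple, then $f_1=f_2$. Otherwise $f_1$ and $f_2$ are
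  not proportional.
\end{lem}

\begin{proof}
  In the first case we may take $A=M_m(\ff)$. Then
  $GL_3(A)=GL_{3m}(\ff)$, and a flag is a nested pair of subspaces of
  dimensions $m$ and $2m$. Taking annihilators exchanges the two kinds
  of adjacency, so $f_1(g)=f_2((g^{T})^{-1})$. Adjacency is symmetric,
  so this equals $f_2(g^T)$. Finally, $g^T$ is conjugate to $g$.

  In the second case, choose $x\neq0$ in the Jacobson radical. Let
  $g=1+y$, where $ye_1=e_2$, $ye_2=e_3x$ and $ye_3=0$. The flag
  $\langle e_3\rangle\subset\langle e_3,e_1\rangle$ shows that
  $f_2(g)>0$. Suppose that $F$ is counted by $f_1(g)$, and let
  $v=\sum e_iv_i$ be a basis vector of $F^1$. Then $F^2$ is a
  $y$-invariant summand with basis $v$ and $yv=e_2v_1+e_3xv_2$. Since
  $yv$ is unimodular and $x$ is in the radical, $v_1$ is a unit. Write
  $y^2v=e_3xv_1$ as $vb+(yv)b'$. The first two coordinates give
  $b=b'=0$, so $x=0$, a contradiction. Thus $f_1(g)=0$.
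\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
  Take $n=6$ and $m=3$. For $k,l\in\{1,2\}$ put
  \[
    \omega_{kl}=S\,\sigma_k\,S\,\sigma_l\,[F=H].
  \]
  The flag $H$ never moves. Identify $H^3$ and $U/H^3$ with $A^3$, and
  let $F_0$ be the standard flag there. Let $u,u'\in GL_3(A)$ be the
  isomorphisms that Lemma~\ref{lem:swap} attaches to the two copies of
  $S$, and put $g=(u')^{-1}u$. These choices extend to a run exactly
  when $gu^{-1}F_0$ is $k$-adjacent to $u^{-1}F_0$ and $gF_0$ is
  $l$-adjacent to $F_0$. They then extend in $|A|^{18}$ ways.

  For fixed $g$, the number of $u$ satisfying the first condition is
  $f_k(g)$ times the order of the stabilizer of $F_0$. Since $f_k$ is a
  class function, we may average the second condition over all flags
  $F_0$ when summing over $g$. Hence
  \begin{equation} \label{eq:inner}
    \#\{\text{runs of }\omega_{kl}\}=\kappa\,(f_k,f_l),
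  \end{equation}
  where $\kappa>0$ depends only on $A$.

  Let $K$ and $K'$ be given by $\omega_{11}\omega_{22}\sigma_3^3$ and
  $\omega_{12}\omega_{21}\sigma_3^3$. In each word the first two factors
  permute the upper strands by two $3$-cycles, which $\sigma_3^3$ joins,
  so both are knots. By \eqref{eq:inner}, their augmentation numbers are
  the same positive multiple of $(f_1,f_1)(f_2,f_2)$ and $(f_1,f_2)^2$,
  respectively. The Cauchy--Schwarz inequality and Lemma~\ref{lem:f}
  finish the proof.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:sharp}]
  Let $\rho=1$, so that every crossing may be augmented, and suppose
  that $A$ is not semisimple. We keep the labels ``upper'' and
  ``lower'', and the resulting integer degrees of crossings. When one
  block of strands crosses another, the subquotient on both blocks is
  split into two complementary subcomplexes, and every such complement
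  arises from exactly one chain. The filtered complex carried by each
  block keeps its isomorphism type.

  Divide six left cusps into the top three, $C$, and the bottom three,
  $C'$. Define the left part $\Gamma_k$ of a plat by the following
  steps:
  \begin{itemize}
  \item within each group, move the upper strands above the lower ones;
  \item move the upper strands of $C'$ past the lower strands of $C$;
  \item follow the word $S\,\sigma_k\,\Omega^3$;
  \item move the lower strands of $C$ back past the upper strands of
    $C'$;
  \item restore the alternating order within $C'$.
  \end{itemize}
  For an isomorphism class $O$ of filtered complexes of rank $6$, let
  $v_k(O)$ count the chains along $\Gamma_k$ whose last flag has
  $\Phi^6\in O$ and $V/\Phi^6$ cuspidal. A cuspidal quotient splits off,
  so these last flags lie in a single $G$-orbit $\tilde O$.

  We claim that $v_1\neq v_2$. Consider a chain counted by $v_k(O)$,
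  where $d$ vanishes on the first three basis vectors of $O$. Let
  $p_0,\dots,p_3$ be the successive values of $\Phi^3$ during the first
  $\Omega^3$, and let $U=\Phi^6$ and $Z=\Phi^9$ at that time. The complex
  $p_0$ is carried by the upper strands of $C$, so its differential is
  zero. The complex $p_3$ is carried by the upper strands of $C'$.

  Initially $C$ spans an acyclic subcomplex $V_C$, with $U+V_C=Z$ and
  $U\cap V_C=p_0$. Since $p_0$ is a summand of $U$, the image of the
  connecting map $H_*(Z/U)\to H_*(U)$ has order $|H_*(p_0)|=|A|^3$.
  Halfway through the test in $S$, the first six strands span a
  subcomplex $V'$ with $U+V'=Z$ and $U\cap V'=p_3$. So the connecting
  map factors through $H_*(p_3)$. As $|p_3|=|A|^3$, the differential of
  $p_3$ is zero too.

  Thus $d$ vanishes on all upper basis vectors at the start of each
  $\Omega^3$. A crossing of degree $-1$ adds a multiple of a lower basis
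  vector to an upper one, and $d$ is injective on the span of the lower
  vectors. So all these crossings have value $0$. The values at
  crossings of degree $1$ are then free, since adding upper basis
  vectors to lower ones does not change the matrix of $d$. Up to a
  constant factor, $v_k(O)$ is therefore the number of runs of
  $S\sigma_kS$ after which $F$ and $H$ agree on $U/H^3$ and have the
  relative position given by $O$ on $H^3$. Whether such a run extends to
  a run of $\omega_{kl}$ depends only on $O$ and $l$, and the extension
  is unique. If $v_1=v_2$, then \eqref{eq:inner} gives
  $(f_1-f_2,f_l)=0$ for $l=1,2$. This contradicts Lemma~\ref{lem:f} and
  proves the claim.

  Now add a third group $C''$ of three left cusps at the bottom. Form a
  plat $\Lambda_{kl}$ by following $\Gamma_k$ on the top twelve strands,
  exchanging the blocks $C'$ and $C''$, and following $\Gamma_l$ in
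  reverse on the top twelve strands. The bottom right cusps force $C'$
  to be cuspidal at the exchange. The exchange can then be made in
  $|A|^{18}$ ways, one for each chain map from $C''$ to $C'$, and it does
  not change the isomorphism type of $\Phi^{12}$. Counting chains in
  both directions, a flag in $\tilde O$ has $v_l(O)|O_0|/|\tilde O|$
  continuations along the reverse of $\Gamma_l$ that end in the cuspidal
  orbit $O_0$. Hence the set $X(A)$ of $\Lambda_{kl}$ has
  \[
    |A|^{18}\,|O_0|\sum_O\frac{v_k(O)\,v_l(O)}{|\tilde O|}
  \]
  elements. This form is positive definite and $v_1\neq v_2$, so the
  counts for $\Lambda_{11}$, $\Lambda_{12}$ and $\Lambda_{22}$ are not all
  equal.

  On the other hand, we can retract the cusps of $C'$ and $C''$ to
  remove the exchange. This exhibits $\Lambda_{kl}$ as the $3$-copy of a
  fixed link, with the braids $\sigma_k$ and $\sigma_l$ inserted into two
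  different components. Since $\sigma_1$ and $\sigma_2$ are conjugate
  braids, the links $\Lambda_{kl}$ are smoothly isotopic. They also have
  the same Thurston--Bennequin number. Rutherford \cite{Ru} proved that
  the ungraded ruling polynomial of a link is the coefficient of
  $a^{-tb-1}$ in its Kauffman polynomial. So these links have the same
  $\Theta_1$, and by \eqref{eq:fiber} their counts over any finite field
  agree.

  It remains to join components. Next to two adjacent left cusps on
  different components, insert five crossings: separate the upper from
  the lower strands, apply $\sigma_1^3$, and restore the alternating
  order. As above, the first crossing must have value $0$ and the last
  is free. So there are $|A|^2|A^\times|$ chains through these crossings,
  and each ends in a cuspidal flag. The insertion therefore multiplies
  $|X(A)|$ by a factor depending only on the ring, and it merges the two
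  components. The same number of insertions turns $\Lambda_{11}$,
  $\Lambda_{12}$ and $\Lambda_{22}$ into knots. Their augmentation numbers
  agree over all finite fields, so they have the same $\Theta_1$, but
  their augmentation numbers over $A$ are not all equal.
\end{proof}

\end{document}
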